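\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\DeclareMathOperator\Ai{Ai}
\DeclareMathOperator\Bi{Bi}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\dist{dist}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}
\newcommand{\hyp}{{}_2F_1}
\newcommand{\HH}{\mathbb H}
\newcommand{\err}{\,[1+O(1/n)]}

\begin{document}
\title{Asymptotics of the Meixner Polynomials\\ via a Differential Equation in the Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Wang and Wong on the large-degree behavior of the Meixner polynomials in the whole complex plane. The polynomial is regarded as a function of its parameter $c$, in which it satisfies a hypergeometric equation. One Liouville--Green estimate, applied along two fixed paths, gives the formulas near the support of the limiting zero distribution, including those at the origin. The Airy-type formulas at the turning points and the formula in the outer region then follow from the maximum modulus principle.
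\end{abstract}

\section{Introduction}

The monic Meixner polynomials with parameters $\beta>0$ and $0<c<1$ are
\begin{equation}\label{pi}
\pi_n(x)=(\beta)_n(1-1/c)^{-n}\,\hyp(-n,-x;\beta;1-1/c).
\end{equation}
They are orthogonal with respect to the masses $(\beta)_jc^j/j!$ placed at $j=0,1,2,\dots$.

For real $x/n$ in compact subsets of $(0,\infty)$, uniform expansions were derived by Jin and Wong \cite{JW} from a contour integral. Wang and Wong \cite{WW08} found the behavior of $\pi_n(nz-\beta/2)$ for all complex $z$, including a neighborhood of $z=0$. Their proof uses the Deift--Zhou method \cite{DZ} for matrix Riemann--Hilbert problems. In \cite{WW11} they reduced the number of regions to two, within the same framework. Other studies of these polynomials for large degree include \cite{AT} and, by way of difference equations, \cite{Ge}.

Our purpose is to prove the main theorem of \cite{WW08} by elementary means. Although $\pi_n$ is usually studied as a function of $x$ or $n$, it satisfies a second-order differential equation in $c$. In this equation $z$ is only a parameter, and nothing singular happens at $z=0$. We estimate a few explicit solutions for $z$ close to a real interval $[0,b]$ and away from the two turning points. The maximum modulus principle in $z$ carries these estimates inward to the turning points and outward to infinity.

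Two of the ideas come from earlier work. Dunster \cite{Du} used a differential equation in the parameter to study the Charlier polynomials. Defining the coefficients of an Airy approximation exactly, and estimating them on a circle around the turning point, is a technique of Boyd \cite{Bo} and of Dunster, Gil and Segura \cite{DGS}. Apart from basic complex analysis and the hypergeometric equation, we quote only classical formulas for $\hyp$, $\Gamma$ and $\Ai$, each stated where it is used.

Section 2 introduces the functions that occur in the theorem, and Section 3 the differential equation and its solutions. The Liouville--Green estimate is proved in Section 4, and the turning points are treated in Section 5. The theorem is stated and proved in Section 6. Section 7 relates our statement and proof to those of \cite{WW08,WW11}.

\section{The Auxiliary Functions}

Fix $0<c<1$ and $0<\beta<2$, and put
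\[
x=nz-\beta/2,\qquad X=nz,\qquad N=n+\beta/2,\qquad \theta=\pi(n-x)=\pi(N-X).
\]
The turning points are $a=(1-\sqrt c)/(1+\sqrt c)$ and $b=1/a$. With $c=e^{-2t_0}$ and $k_0=\coth t_0$ we have
\[
\frac{a+b}2=k_0,\qquad \frac{b-a}4=\frac1{2\sinh t_0},\qquad a<1<k_0<b .
\]
Following \cite{WW08}, let $v(z)=-z\log c$ and $l=2\log\frac{b-a}4-2$. Let $\rho(s)=1$ on $(0,a)$ and $\rho(s)=\frac1\pi\arccos\frac{s(b+a)-2}{s(b-a)}$ on $(a,b)$, and define
\[
g(z)=\int_0^b\log(z-s)\rho(s)\,ds,\qquad
\phi(z)=\int_b^z\log\frac{s(b+a)-2+2\sqrt{(s-a)(s-b)}}{s(b-a)}\,ds
\]
off $(-\infty,b]$. Set $\wt\phi(z)=\phi(z)\pm i\pi(1-z)$ for $\pm\im z>0$. Finally, for $\re z\ne0$, let
\begin{equation}\label{D}
D(z)=\exp\left\{\frac1{2\pi i}\int_0^\infty\left[\frac{\log(1-e^{-2n\pi s-i\pi\beta})}{s+iz}-\frac{\log(1-e^{-2n\pi s+i\pi\beta})}{s-iz}\right]ds\right\}.
\end{equation}
The formulas to be proved are symmetric under conjugation, so we work mostly in
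\[
\HH=\{z:\im z\ge0\}\setminus\{0,a,b\}.
\]
Values on the real axis are limits from above.

For a complex variable $t$, write $k=\coth t$ and introduce $R$, $\sigma$, $\tau$ by
\begin{equation}\label{st}
R^2=z^2-2kz+1,\qquad e^{\pm\sigma}=(z-k\pm R)\sinh t,\qquad e^{\pm\tau}=\frac{kz-1\pm R}{z}\sinh t .
\end{equation}
Thus $\cosh\sigma=z\sinh t-\cosh t$ and $\cosh\tau=\cosh t-z^{-1}\sinh t$. Differentiating these two relations gives
\begin{equation}\label{der}
\sigma_z=\frac1R,\qquad \tau_z=\frac1{zR},\qquad \sigma_t=\frac{kz-1}R,\qquad \tau_t=\frac{z-k}R .
\end{equation}
Unless $t$ is said to vary, we take $t=t_0$ and choose the branches that are positive for $z>b$. Then $R=\sqrt{z-a}\sqrt{z-b}$. If $\im z>0$, both $\cosh\sigma$ and $\cosh\tau$ lie in the upper half-plane, so $\sigma$ and $\tau$ have positive real parts and imaginary parts in $(0,\pi)$. On $\HH$ we also use
\[
\wt R=e^{-i\pi}R,\qquad \wt\sigma=\sigma-i\pi,\qquad \wt\tau=\tau-i\pi,
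\]
which are positive on $(0,a)$. By (\ref{st}),
\begin{equation}\label{alpha}
\begin{aligned}
\alpha_\pm&:=\Big(\frac{\sqrt{z-a}\pm\sqrt{z-b}}2\Big)^\beta=\Big(\frac{b-a}4\Big)^{\beta/2}e^{\pm\beta\sigma/2},\\
\wt\alpha_\pm&:=\Big(\frac{\sqrt{b-z}\pm\sqrt{a-z}}2\Big)^\beta=\Big(\frac{b-a}4\Big)^{\beta/2}e^{\pm\beta\wt\sigma/2}.
\end{aligned}
\end{equation}

\begin{lem}\label{lem-phi}
We have $\phi=z\tau-\sigma$, $\wt\phi=z\wt\tau-\wt\sigma$ and $g=-\phi+v/2+l/2$. The function $\re\phi$ is continuous in the closed upper half-plane, and it is negative there whenever $\re z\le b$ and $z\notin[a,b]$.
\end{lem}

\begin{proof}
By definition $\phi'=\tau$, and $(z\tau-\sigma)_z=\tau$ by (\ref{der}). Both functions vanish at $b$, which gives the first two identities.

The derivative of $-\phi+v/2+l/2$ is $t_0-\tau$. It is analytic off $[0,b]$, has a logarithmic singularity at $0$, and has the jump $-2\pi i\rho$ across $(0,b)$. As $z\to\infty$ we have $\tau=t_0-1/z+O(z^{-2})$ and $\sigma=\log(2z\sinh t_0)+O(1/z)$. Cauchy's formula therefore gives $t_0-\tau=g'$, and $\rho$ has mass one. Both sides of the third identity are $\log z+o(1)$ at infinity, so they are equal.

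On the real axis, $\re\tau$ is zero on $[a,b]$ and positive to the left of $a$. Hence $\re\phi$ is zero on $[a,b]$ and negative to the left of $a$. It decreases along upward vertical lines because $\im\tau>0$.
\end{proof}

The two exponentials of the problem are
\begin{equation}\label{Psi}
\Psi=R^{-1/2}e^{N\sigma-X\tau}=R^{-1/2}e^{-n\phi+\beta\sigma/2},\qquad \Psi^*=iR^{-1/2}e^{n\phi-\beta\sigma/2}.
\end{equation}
Since $N\sigma-X\tau=N\wt\sigma-X\wt\tau+i\theta$, they can also be written as
\begin{equation}\label{Psit}
e^{-i\theta}\Psi=-i\wt R^{-1/2}e^{-n\wt\phi+\beta\wt\sigma/2},\qquad
e^{i\theta}\Psi^*=\wt R^{-1/2}e^{n\wt\phi-\beta\wt\sigma/2}.
\end{equation}

Next, for real $\nu$, let
\[
G_\nu(X)=\frac{\Gamma(X+\nu)}{\sqrt{2\pi}\,X^{X+\nu-1/2}e^{-X}},\qquad D_1=G_{1-\beta/2}(X),\qquad D_2=G_{\beta/2}(X).
\]
Stirling's formula says that $G_\nu(X)=1+O(1/X)$ as $X\to\infty$ in $\re X\ge0$. The closed form of $D$ in the next lemma also appears in \cite{WW11}.

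\begin{lem}\label{lem-D}
For $z\in\HH$, we have $D=D_1$ if $\re z>0$, and $D=(1-e^{2\pi ix})D_1$ if $\re z<0$. In both cases $1/D_2=O(D)$ uniformly in $z$ and $n$, and $D=1+O(1/X)$ as $X\to\infty$.
\end{lem}

\begin{proof}
The reflection formula $\Gamma(w)\Gamma(1-w)=\pi/\sin\pi w$ gives
\begin{equation}\label{refl}
G_\nu(X)\,G_{1-\nu}(-X)\,(1-e^{2\pi i(X+\nu)})=1\qquad(\im X\ge0,\ -X=e^{-i\pi}X).
\end{equation}
Let $L=\log G_{1-\beta/2}(X)$ for $\re z>0$ and $L=-\log G_{\beta/2}(-X)$ for $\re z<0$, with the branches that vanish at infinity. Since $0<\beta<2$, the function $L$ is analytic in both half-planes. It is $O(1/z)$ at infinity and at most logarithmic at $0$. By (\ref{refl}) and conjugation, its left boundary value minus its right boundary value is $\log(1-e^{\pm2\pi ix})$ on the half-axis $\pm iz<0$. Cauchy's formula now identifies $L$ with the exponent in (\ref{D}). Together with (\ref{refl}), this proves the formulas for $D$ and the last assertion.

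Put $m=\min(1,|X|)$. For $\nu>0$ and $\re X\ge0$, the modulus of $G_\nu(X)$ is comparable to $m^{1/2-\nu}$. Hence $|D|$ is comparable to $m^{(\beta-1)/2}$. Also $1/D_2=O(m^{(\beta-1)/2})$, directly if $\re X\ge0$ and by (\ref{refl}) otherwise.
\end{proof}

\section{The Differential Equation}

In this section $t$ varies and $c=e^{-2t}$. Define
\begin{equation}\label{y}
y=e^{-Xt}(2\sinh t)^N\pi_n(x).
\end{equation}
By (\ref{pi}), $y$ is a constant multiple of $c^{(n+x)/2}(1-c)^{\beta/2}\hyp(-n,-x;\beta;1-1/c)$. It therefore satisfies the Riemann equation in $c$ with exponents $\pm(N-X)/2$ at $0$, exponents $\pm(N+X)/2$ at $\infty$, and exponents $\beta/2$, $1-\beta/2$ at $1$. In the variable $t$, this equation is
\begin{equation}\label{ode}
\frac{d^2w}{dt^2}=\Big[N^2+X^2-2NXk+\frac{\beta(\beta-2)}4(k^2-1)\Big]w,\qquad k=\coth t .
\end{equation}
The identity \cite[(15.8.6)]{DLMF}
\[
\hyp(-n,B;C;Z)=\frac{(B)_n}{(C)_n}(1-Z)^n\,\hyp\Big(-n,C-B;1-B-n;\frac1{1-Z}\Big)
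\]
shows that $y$ is one of the two Frobenius solutions at $c=0$. We call the other one $y_0$:
\begin{align}
y&=\frac{\Gamma(x+1)}{\Gamma(x-n+1)}\,e^{(N-X)t}(1-c)^{\beta/2}\,\hyp(x+\beta,-n;x-n+1;c),\label{y1}\\
y_0&=\frac{n!\,\Gamma(n+\beta)}{\Gamma(x+\beta)\Gamma(n-x+1)}\,e^{(X-N)t}(1-c)^{\beta/2}\,\hyp(n+\beta,-x;n-x+1;c).\label{y0}
\end{align}
From $c=\infty$ we take the solutions
\begin{equation}\label{ypm}
\begin{aligned}
y_\pm={}&\mp ie^{\pm i\pi N}\frac{n!\,\Gamma(n+\beta)\Gamma(x+1)}{2\pi\,\Gamma(N+X+1)}\\
&\times e^{(N+X)t}(1-e^{2t})^{\beta/2}\,\hyp(n+\beta,x+\beta;N+X+1;e^{2t}).
\end{aligned}
\end{equation}
They are defined with principal branches in the strips $0<\mp\im t<\pi$, and by continuity for $t>0$. Since $\hyp(A,B;C;Z)/\Gamma(C)$ is entire in its parameters, $y$, $y_0$ and $y_\pm/\Gamma(x+1)$ are entire in $z$. Formulas involving $y_\pm$ are understood by continuity at the poles of $\Gamma(x+1)$. For $t>0$, the functions $y$ and $y_0$ are real for real $z$, and $y_-(z)=\overline{y_+(\bar z)}$.

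\begin{prop}\label{prop-conn}
For $t>0$,
\begin{equation}\label{conn}
y=y_++y_-,\qquad y_0=e^{-i\theta}y_++e^{i\theta}y_-,\qquad y=(1-e^{2\pi ix})y_++e^{-i\theta}y_0 .
\end{equation}
\end{prop}

\begin{proof}
We may assume that $x$ is not an integer. For $|\arg(-Z)|<\pi$, we have \cite[(15.3.7)]{AS}
\[
\hyp(A,B;C;Z)=\frac{\Gamma(C)\Gamma(B-A)}{\Gamma(B)\Gamma(C-A)}(-Z)^{-A}\hyp\Big(A,A-C+1;A-B+1;\frac1Z\Big)+(A\leftrightarrow B).
\]
Apply this to (\ref{ypm}), where $-Z=e^{2t\pm i\pi}$ and $1-e^{2t}=e^{2t\pm i\pi}(1-c)$. The result is
\[
y_\pm=\mp\frac i{2\pi}\Big[\Gamma(x-n)\Gamma(n-x+1)\,y_0+e^{\pm i\theta}\Gamma(n-x)\Gamma(x-n+1)\,y\Big]
=\pm\frac{e^{\pm i\theta}y-y_0}{2i\sin\theta}.
\]
All three identities follow, since $e^{-2i\theta}=e^{2\pi ix}$.
\end{proof}

\section{The Liouville--Green Approximation}

The following lemma is the classical Liouville--Green argument \cite[Chapter 6]{Ol}, written out for (\ref{ode}).

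\begin{lem}\label{lem-LG}
Let $\gamma$ be a polygonal path from infinity to $t_0$ that begins with a horizontal half-line and avoids the poles of $\coth t$. Let $z\ne0$ range over a bounded set. Suppose that $R,\sigma,\tau$ are any branches of (\ref{st}), continuous along $\gamma$, such that
\begin{equation}\label{prog}
\re(R\,dt)\le-\eta\,|dt|\qquad\text{on }\gamma
\end{equation}
for a fixed $\eta>0$. Put $\Psi(t)=R^{-1/2}e^{N\sigma-X\tau}$. If $w$ solves (\ref{ode}) and $w/\Psi$ has a finite limit $K$ at the infinite end of $\gamma$, then
\[
w(t_0)=K\,\Psi(t_0)\err\qquad\text{uniformly in }z .
\]
\end{lem}

\begin{proof}
Let $\chi=N\sigma-X\tau$. By (\ref{der}),
\[
p:=\frac{d\chi}{dt}=-nR+\frac{\beta(kz-1)}{2R}=-nR\err ,
\]
so $\re(p\,dt)\ge|dt|$ for large $n$. Since $(kz-1)^2-R^2=z^2(k^2-1)$, equation (\ref{ode}) reads
\[
w''=(p^2+h)w,\qquad h=\frac{k^2-1}4\Big[\beta(\beta-2)-\frac{\beta^2z^2}{R^2}\Big].
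\]
Put $\psi=h/p-p^{-1/2}(p^{-1/2})''$. Differentiation shows that $w_1=p^{-1/2}e^\chi f$ solves this equation if
\[
f(t)=1+\frac12\int_\infty^t\big(1-e^{2\chi(s)-2\chi(t)}\big)\psi(s)f(s)\,ds ,
\]
where the integral is taken along $\gamma$. The exponential has modulus at most one. Moreover, $k$ is bounded, $|R|\ge\eta$, and $dk/dt=1-k^2$ is absolutely integrable on $\gamma$. Hence $\psi=O(|1-k^2|/n)$ and $\int_\gamma|\psi\,dt|=O(1/n)$. Iteration gives a solution $f=1+O(1/n)$, uniformly on $\gamma$, with $f\to1$ at infinity.

Both $w$ and $w_1$ tend to zero at the infinite end of $\gamma$. So do their second derivatives, by (\ref{ode}), and therefore their first derivatives. Thus their Wronskian vanishes, and $w$ is a multiple of $w_1$. It follows that $w/\Psi$ is a constant multiple of $(-nR/p)^{1/2}f$, which is $1+O(1/n)$ on all of $\gamma$.
\end{proof}

We use two paths. The path $\gamma_0$ runs along the real axis from $+\infty$ to $t_0$. The path $\gamma_+$ runs along $\im t=-\pi/2$ from $\re t=-\infty$ to the point $t_0-(1+i)\pi/2$, and then straight to $t_0$ in the direction $e^{i\pi/4}$.

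From now on $\delta_0>0$ is small, depending only on $c$ and $\beta$, and $\ve>0$ is arbitrary. Implied constants may depend on $c$, $\beta$ and $\ve$. Set $a'=(a+1)/2$, $b'=(k_0+b)/2$, and
\begin{gather*}
\Delta=\{z:\ -\delta_0\le\re z\le b+\delta_0,\ |\im z|\le\delta_0\},\\
\Omega=\{z\in\Delta\setminus\{0,a,b\}:\ -\pi/4\le\arg(z-a)\le\pi,\ \ 3\pi/4\le\arg(z-b)\le2\pi\}.
\end{gather*}
Thus $\Omega$ contains the upper side of $[0,a)$, both sides of $(a,b)$, and the lower side of $(b,b+\delta_0]$. We extend $R,\sigma,\tau,\Psi$ to $\Omega$ by continuation from $\HH$ across $(a,b)$.

\begin{prop}\label{prop-LG}
Let $t=t_0$ and $\kappa=n^ne^{-n}z^{(1-\beta)/2}$. The following estimates hold uniformly.
\begin{enumerate}[(a)]
\item $y_+=\kappa D_1\Psi\err$ for $z\in\Omega$ with $|z-a|,|z-b|\ge\ve$.
\item $e^{-i\theta}y_0=\kappa D_2^{-1}\Psi^*\err$ for $z\in\HH\cap\Delta$ with $\re z\le a'$ and $\dist(z,[a,b])\ge\ve$.
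\item $y=\kappa\Psi\err$ for $z\in\HH\cap\Delta$ with $\re z\ge b'$ and $\dist(z,[a,b])\ge\ve$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $Q=z^2-2kz+1$. In each case we check (\ref{prog}) and compute the limit $K$.

(a) We claim that for $z\in\Omega$,
\begin{equation}\label{sector}
|\arg Q|\le\frac\pi6\ \text{ on the horizontal side of }\gamma_+,\qquad -\frac{4\pi}3\le\arg Q\le\frac\pi6\ \text{ on the other side},
\end{equation}
and that $|Q|$ is bounded below when $|z-a|,|z-b|\ge\ve$.

First let $z\in[0,b]$. On the horizontal side $k$ is real and $-1<k\le\tanh(t_0-\pi/2)<1$, so $Q$ has a positive lower bound. At interior points of the other side $\im k>0$, so $\im Q<0$ unless $z=0$, in which case $Q=1$. Thus $-\pi\le\arg Q\le0$, and $Q$ vanishes only at $(z,t)=(a,t_0)$ and $(b,t_0)$. By compactness, the claim holds for small $\delta_0$ outside any prescribed neighborhoods of these two pairs.

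In those neighborhoods, write
\[
Q=(z-a)(z-b)+2z(k_0-k).
\]
Up to arbitrarily small errors, the first term has argument in $[-5\pi/4,0]$ by the definition of $\Omega$, and the second has argument $\arg(t-t_0)=-3\pi/4$. The angle between the two terms is therefore at most $5\pi/6$. Hence $\arg Q$ lies between their arguments, and $|Q|\ge\frac12|(z-a)(z-b)|$. This proves the claim.

With the argument (\ref{sector}), $R=e^{i\pi}Q^{1/2}$ is the continuation along $\gamma_+$ of our branch at $t_0$, and it satisfies (\ref{prog}). At the infinite end, $k\to-1$ and $R\to e^{i\pi}(1+z)$. By (\ref{st}),
\begin{equation}\label{lim}
\sigma=t+i\pi-\log(1+z)+o(1),\qquad \tau=-t+\log(1+z)-\log z+o(1),
\end{equation}
up to multiples of $2\pi i$. These multiples are continuous in $z\in\Omega$, so they can be found at $z=1$. There $\cosh\tau=-\cosh\sigma=e^{-t}$, which avoids $(-\infty,-1]\cup[1,\infty)$ on $\gamma_+$. Hence $\im\sigma$ and $\im\tau$ remain in $(0,\pi)$, and (\ref{lim}) holds as written. Therefore
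\[
\Psi(t)\sim-ie^{i\pi N}(1+z)^{-N-X-1/2}z^Xe^{(N+X)t}.
\]
Comparing with (\ref{ypm}), and applying Stirling's formula to every gamma function except $\Gamma(x+1)$, we find
\[
K=\frac{n!\,\Gamma(n+\beta)\Gamma(x+1)(1+z)^{N+X+1/2}}{2\pi\,\Gamma(N+X+1)\,z^X}=\kappa D_1\err .
\]

(b), (c) On $\gamma_0$ we have $1<k\le k_0$. For $k\in[1,k_0]$, the number $Q=(z-k)^2+1-k^2$ can lie in $(-\infty,0]$ only if $\re z=k$ or $z\in[a,b]$. So in both cases the principal root $Q^{1/2}$ satisfies (\ref{prog}), by compactness. The limits below follow from (\ref{st}); their branches are clear for real $z$ in $(0,a)$ or $(b,\infty)$, and extend by continuity.

In case (b), $Q^{1/2}=\wt R=-R$, so we apply Lemma \ref{lem-LG} to the branches $(-R,-\sigma,-\tau)$. As $t\to+\infty$, we have $\wt R\to1-z$, $e^{\wt\sigma}\sim(1-z)e^t$ and $e^{\wt\tau}\sim(1-z)e^t/z$. Hence
\[
e^{i\theta}\Psi^*(t)=\wt R^{-1/2}e^{-N\wt\sigma+X\wt\tau}\sim(1-z)^{X-N-1/2}z^{-X}e^{(X-N)t}.
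\]
By (\ref{y0}), the ratio of $y_0$ to this function tends to
\[
\frac{n!\,\Gamma(n+\beta)(1-z)^{N-X+1/2}z^X}{\Gamma(x+\beta)\Gamma(N-X+1)}=\kappa D_2^{-1}\err .
\]
In case (c), $Q^{1/2}=R\to z-1$, $e^\sigma\sim(z-1)e^t$ and $e^\tau\sim(z-1)e^t/z$. By (\ref{y1}),
\[
K=\frac{\Gamma(x+1)(z-1)^{X-N+1/2}}{\Gamma(X-N+1)\,z^X}=\kappa\err .\qedhere
\]
\end{proof}

\section{The Turning Points}

From here on $t=t_0$. The two turning points are treated together, with the following notation:
\[
\begin{array}{c|cccccc}
&\zeta&r&s&\xi&Y_0&Y_\pm\\ \hline
\text{near }b&z-b&R&\sigma&\phi&y/\kappa&y_\pm/\kappa\\[2pt]
\text{near }a&a-z&\wt R&-\wt\sigma&-\wt\phi&y_0/\kappa&e^{\mp i\theta}y_\pm/\kappa
\end{array}
\]
The $Y_j$ are analytic for $|\zeta|\le\delta_0$, and $Y_0=Y_++Y_-$ by (\ref{conn}). We continue $r,s,\xi$ analytically from $\zeta>0$. By (\ref{st}) and $d\xi/d\zeta=\tau$ or $\wt\tau$, the quotients $r/\zeta^{1/2}$, $s/\zeta^{1/2}$ and $\xi/\zeta^{3/2}$ are analytic and nonzero at $\zeta=0$. The first and the last are positive there. Hence, for small $\delta_0$, the function
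\[
F=(\tfrac32n\xi)^{2/3}
\]
is analytic in $|\zeta|\le\delta_0$, with $|\arg(F/\zeta)|\le\pi/12$. The functions
\[
\lambda=2\sqrt\pi\,r^{-1/2}F^{1/4}\cosh(\beta s/2),\qquad \mu=-2\sqrt\pi\,r^{-1/2}F^{-1/4}\sinh(\beta s/2)
\]
are also analytic there, with moduli comparable to $n^{1/6}$ and $n^{-1/6}$ respectively.

With $\omega=e^{2\pi i/3}$, consider the Airy solutions \cite[(9.2.11)]{DLMF}
\[
A_0(w)=\Ai(w),\qquad A_\pm(w)=\tfrac12[\Ai(w)\mp i\Bi(w)]=-\omega^{\pm1}\Ai(\omega^{\pm1}w).
\]
They satisfy $A_0=A_++A_-$, and the Wronskian of any two of them is a nonzero constant.

\begin{prop}\label{prop-Airy}
There are analytic functions $\hat\lambda=\lambda\err$ and $\hat\mu=\mu\err$, uniformly in $|\zeta|\le\delta_0$, such that
\begin{equation}\label{exact}
Y_j=\hat\lambda\,A_j(F)+\hat\mu\,A_j'(F),\qquad j=0,+,-.
\end{equation}
\end{prop}

\begin{proof}
Define $\hat\lambda$ and $\hat\mu$ by the two equations (\ref{exact}) with $j=\pm$. They are analytic because the determinant is a nonzero constant. The equation with $j=0$ follows by addition. By the maximum modulus principle, it suffices to prove the estimates on the circle $|\zeta|=\delta_0$.

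On this circle, Proposition \ref{prop-LG} gives
\begin{equation}\label{circle}
\begin{aligned}
Y_0&=r^{-1/2}e^{-n\xi+\beta s/2}\err,&&|\arg\zeta|\le3\pi/4,\\
Y_\pm&=\mp i\,r^{-1/2}e^{n\xi-\beta s/2}\err,&&0\le\mp\arg\zeta\le5\pi/4 .
\end{aligned}
\end{equation}
Indeed, $D_1$ and $D_2$ are $1+O(1/n)$ here. The first line is (b) or (c). For $Y_+$ near $a$, use (a) and (\ref{Psit}). For $Y_+$ near $b$, use (a) with $\arg(z-b)=\arg\zeta+2\pi$; this full turn changes the signs of $\phi$ and $\sigma$, and multiplies $R^{-1/2}$ by $-i$. The remaining cases follow by conjugation.

Recall \cite[(9.7.5), (9.7.6)]{DLMF} that, in closed subsectors of $|\arg w|<\pi$, both $2\sqrt\pi\,w^{1/4}\Ai(w)$ and $-2\sqrt\pi\,w^{-1/4}\Ai'(w)$ equal $e^{-\frac23w^{3/2}}[1+O(w^{-3/2})]$ as $w\to\infty$. In the sectors of (\ref{circle}), we therefore have
\[
2\sqrt\pi\,\big(F^{1/4}A_j(F),\ F^{-1/4}A_j'(F)\big)=
\begin{cases}
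e^{-n\xi}\,[(1,-1)+O(1/n)],&j=0,\\
\mp ie^{n\xi}\,[(1,1)+O(1/n)],&j=\pm .
\end{cases}
\]
Thus $\lambda A_j(F)+\mu A_j'(F)$ has the same approximation (\ref{circle}) as $Y_j$. Write $E_0=|e^{-n\xi}|$ and $E_\pm=|e^{n\xi}|$, each in its own sector. Then
\[
(\hat\lambda-\lambda)A_j(F)+(\hat\mu-\mu)A_j'(F)=O(E_j/n),
\]
while $A_j(F)=O(n^{-1/6}E_j)$ and $A_j'(F)=O(n^{1/6}E_j)$.

At every point of the circle, these estimates hold for two indices $j,j'$ with $E_jE_{j'}=1$. If $|\arg\zeta|\le3\pi/4$, take $0$ and one of $\pm$. Otherwise take $+$ and $-$; their values of $\arg\zeta$ differ by $2\pi$, so their values of $\xi$ have opposite signs. Cramer's rule now gives $\hat\lambda-\lambda=O(n^{-5/6})$ and $\hat\mu-\mu=O(n^{-7/6})$, as required.
\end{proof}

\section{Main Theorem}

Recall that $x=nz-\beta/2$ and that $\alpha_\pm,\wt\alpha_\pm$ are given by (\ref{alpha}). Put
\begin{gather*}
\mathcal C=n^ne^{nv(z)/2+nl/2}z^{(1-\beta)/2},\qquad F=(\tfrac32n\phi)^{2/3},\qquad \wt F=(-\tfrac32n\wt\phi)^{2/3},\\
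R^{1/2}=(z-a)^{1/4}(z-b)^{1/4},\qquad \wt R^{1/2}=(a-z)^{1/4}(b-z)^{1/4}.
\end{gather*}

\begin{thm}[Wang and Wong \cite{WW08}]\label{main}
Let $0<c<1$ and $0<\beta<2$. There is a $\delta_0>0$, depending only on $c$ and $\beta$, such that for every $\ve>0$ the following formulas hold uniformly as $n\to\infty$.
\begin{enumerate}[(i)]
\item If $\dist(z,[0,b])\ge\ve$, then
\[
\pi_n(x)=n^ne^{ng(z)}\frac{z^{(1-\beta)/2}\alpha_+}{R^{1/2}}\err .
\]
\item If $0\le\re z\le(a+1)/2$, $|\im z|\le\delta_0$, $|z|\ge\ve$ and $\dist(z,[a,b])\ge\ve$, then
\[
\pi_n(x)=-2(-1)^n\mathcal C\,\frac{\wt\alpha_+}{\wt R^{1/2}}\Big\{\sin(\pi x)e^{-n\wt\phi}\err+O(e^{n\re\phi})\Big\}.
\]
\item If $|z|\le\delta_0$ and $\re z<0$, then
\[
\pi_n(x)=D(z)\,n^ne^{ng(z)}\frac{(-z)^{(1-\beta)/2}\wt\alpha_+}{\wt R^{1/2}}\err .
\]
\item If $|z|\le\delta_0$ and $\re z>0$, then
\[
\pi_n(x)=-2(-1)^nD(z)\,\mathcal C\,\frac{\wt\alpha_+}{\wt R^{1/2}}\Big\{\sin(\pi x)e^{-n\wt\phi}\err+O(e^{n\re\phi})\Big\}.
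\]
\item If $|z-a|\le\delta_0$, then
\begin{align*}
\pi_n(x)=(-1)^n\sqrt\pi\,\mathcal C\,\bigg\{&\frac{\wt\alpha_++\wt\alpha_-}{\wt R^{1/2}\wt F^{-1/4}}\big[\cos(\pi x)\Ai(\wt F)-\sin(\pi x)\Bi(\wt F)\big]\err\\
{}+{}&\frac{\wt\alpha_+-\wt\alpha_-}{\wt R^{1/2}\wt F^{1/4}}\big[\cos(\pi x)\Ai'(\wt F)-\sin(\pi x)\Bi'(\wt F)\big]\err\bigg\}.
\end{align*}
\item If $|z-b|\le\delta_0$, then
\[
\pi_n(x)=\sqrt\pi\,\mathcal C\,\bigg\{\frac{\alpha_++\alpha_-}{R^{1/2}F^{-1/4}}\Ai(F)\err-\frac{\alpha_+-\alpha_-}{R^{1/2}F^{1/4}}\Ai'(F)\err\bigg\}.
\]
\item Let $a\le\re z\le b$, $0\le\pm\im z\le\delta_0$ and $|z-a|,|z-b|\ge\ve$. Write $z=\frac{b+a}2+\frac{b-a}2\cos u$ with $0<\re u<\pi$, and put $\wt u=\pi-u$. Then
\[
\pi_n(x)=\frac{2\,\mathcal C\,(\frac{b-a}4)^{\beta/2}}{(z-a)^{1/4}(b-z)^{1/4}}\Big\{\cos\Big(\frac\pi4-\frac{\beta u}2\mp in\phi\Big)+O(n^{-1}e^{n|\re\phi|})\Big\}.
\]
The expression in braces can also be written as
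\[
(-1)^n\Big\{\cos\Big(\pi x+\frac\pi4+\frac{\beta\wt u}2\mp in\wt\phi\Big)+O(n^{-1}e^{n|\re\wt\phi|+n\pi|\im z|})\Big\}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $\ve<\delta_0$ and, by symmetry and continuity, that $z\in\HH$. Let $Y=y/\kappa$. By (\ref{y}), (\ref{alpha}) and Lemma \ref{lem-phi},
\begin{equation}\label{back}
\pi_n(x)=\mathcal C\Big(\frac{b-a}4\Big)^{\beta/2}Y,\qquad
\mathcal C\Big(\frac{b-a}4\Big)^{\beta/2}\Psi=n^ne^{ng}\frac{z^{(1-\beta)/2}\alpha_+}{R^{1/2}} .
\end{equation}
The last fraction equals
\begin{equation}\label{amp}
\frac{(-z)^{(1-\beta)/2}\wt\alpha_+}{\wt R^{1/2}}
=\frac{\big(\frac12\sqrt{1-a/z}+\frac12\sqrt{1-b/z}\,\big)^\beta}{(1-a/z)^{1/4}(1-b/z)^{1/4}} .
\end{equation}
In $\Delta$, at a fixed distance from $a$ and $b$, the moduli of $\Psi$ and $\Psi^*$ are comparable to $e^{-n\re\phi}$ and $e^{n\re\phi}$. By Lemma \ref{lem-phi}, $\Psi^*/\Psi$ is exponentially small on the part of $\HH\cap\Delta$ where $\re z\le b$ and $\dist(z,[a,b])\ge\ve/2$.

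\emph{Parts (ii)--(iv).} Let $z\in\Delta$ with $\re z\le a'$ and $\dist(z,[a,b])\ge\ve$. Combine the third identity in (\ref{conn}) with Proposition \ref{prop-LG}(a),(b) and Lemma \ref{lem-D}. This gives
\begin{equation}\label{left}
Y=\begin{cases}
D\,\big\{(1-e^{2\pi ix})\Psi\err+O(\Psi^*)\big\},&\re z>0,\\[2pt]
D\,\big\{\Psi\err+O(\Psi^*)\big\},&\re z<0 .
\end{cases}
\end{equation}
The second line, with (\ref{back}) and (\ref{amp}), is (iii). By (\ref{Psit}),
\[
(1-e^{2\pi ix})\Psi=2i\sin\theta\;e^{-i\theta}\Psi=-2(-1)^n\sin(\pi x)\,\wt R^{-1/2}e^{-n\wt\phi+\beta\wt\sigma/2}.
\]
So the first line gives (iv). It also gives (ii), since $D=1+O(1/n)$ for $|z|\ge\ve$.

\emph{Parts (v) and (vi).} Near $b$ we have $Y=Y_0$. Near $a$ we have $Y=e^{i\theta}Y_++e^{-i\theta}Y_-$, and
\[
e^{i\theta}A_++e^{-i\theta}A_-=\cos\theta\,\Ai+\sin\theta\,\Bi=(-1)^n[\cos(\pi x)\Ai-\sin(\pi x)\Bi].
\]
Both formulas now follow from Proposition \ref{prop-Airy}, (\ref{alpha}) and (\ref{back}).

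\emph{Part (i).} On $(a,b)$ the quantities $R,\sigma,\phi$ are purely imaginary, so $\overline\Psi=\Psi^*$ there. By analytic continuation, $\overline{\Psi(\bar z)}=\Psi^*(z)$ whenever $z\in\HH$, $\re z\in(a,b)$, and both $z$ and $\bar z$ lie in $\Omega$. For such $z$ with $|z-a|,|z-b|\ge\ve$, the identity $y=y_++y_-$ and Proposition \ref{prop-LG}(a) give
\begin{equation}\label{mid}
Y=\Psi\err+\Psi^*\err .
\end{equation}
On the upper half of the curve $\dist(z,[0,b])=\ve$, we conclude that $Y=\Psi\err$. For $\re z\le a'$ this follows from (\ref{left}); note that $|e^{2\pi ix}|=e^{-2\pi n\ve}$ where $\re z\ge0$. For $a'\le\re z\le b'$ it follows from (\ref{mid}), and for $\re z\ge b'$ it is Proposition \ref{prop-LG}(c). By (\ref{back}) and symmetry, (i) holds on the whole curve.

Now $e^{ng}$ and the function (\ref{amp}) are single-valued, analytic and free of zeros off $[0,b]$. At infinity they behave like $z^n$ and $1$. Hence the quotient of $\pi_n(x)$ by its approximation in (i) is analytic outside the curve, including at infinity. The maximum modulus principle, applied to this quotient minus one, proves (i).

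\emph{Part (vii).} If $\im z\le\ve/2$, then $z$ and $\bar z$ lie in $\Omega$, and (\ref{mid}) applies. If $\im z\ge\ve/2$, then (i) applies and $\Psi^*/\Psi$ is exponentially small. In either case
\[
Y=\Psi+\Psi^*+O(n^{-1}e^{n|\re\phi|}).
\]
Since $\sigma=iu$ and $R^{-1/2}=e^{-i\pi/4}(z-a)^{-1/4}(b-z)^{-1/4}$, we have
\[
\Psi+\Psi^*=\frac{2\cos(\pi/4-\beta u/2-in\phi)}{(z-a)^{1/4}(b-z)^{1/4}},
\]
which gives the first form. The second follows because the arguments of the two cosines differ by $n\pi$, and $|\re\phi|\le|\re\wt\phi|+\pi|\im z|$.
\end{proof}

\section{Comparison with Earlier Results}

Theorem \ref{main} contains Theorem 1 of \cite{WW08}, part by part. In that paper one fixes $0<\ve<\delta<\delta_0$ and removes the discs $\Omega^0,\Omega^a,\Omega^b$ of radius $\ve$ about $0,a,b$. These discs are covered by (iii)--(vi). The rest of the half-strip $\re z>0$, $|\im z|<\delta$ is divided by the line $\re z=1$ and by the curves $\arg\wt F=\mp2\pi/3$ and $\arg F=\pm2\pi/3$. These curves leave $a$ and $b$ at the angle $\pi/3$ to the segment $[a,b]$.

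For small $\delta_0$, the regions $\Omega^1_\pm$ to the left of the first curves lie in $\re z\le(a+1)/2$, at a positive distance from $\{0\}\cup[a,b]$. They are covered by (ii), with a smaller $\ve$. The regions $\Omega^2_\pm$ and $\Omega^3_\pm$ between the curves are covered by (vii). The remaining set $\Omega^4\cup\Omega^\infty$ is at a positive distance from $[0,b]$ and is covered by (i).

Our statement is slightly stronger in two respects. It allows $0<\beta<2$ in place of $1\le\beta<2$, and the remainder in (ii) and (iv) is $O(e^{n\re\phi})$ in place of $O(n^\beta e^{n\re\phi})$. In (vii) we have omitted a factor $1+O(1/n)$ on the cosine, which the additive remainder already accounts for.

The proofs in \cite{WW08,WW11} pass from an interpolation problem to a matrix Riemann--Hilbert problem. They then construct a parametrix, estimate its jumps on each piece of a contour, and invoke small-norm theory. Here these steps are replaced by the identities (\ref{conn}), the scalar estimate of Lemma \ref{lem-LG}, and two uses of the maximum modulus principle. The function $D$, introduced in \cite{WW08} as the solution of a scalar Riemann--Hilbert problem, also has a simple source: it comes from the factor $\Gamma(x+1)$ in (\ref{ypm}), to which Stirling's formula does not apply near the origin.

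\begin{thebibliography}{99}
\bibitem{AS} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical Functions}, Dover, New York, 1970.
\bibitem{AT} A. I. Aptekarev and D. N. Tulyakov, Asymptotics of Meixner polynomials and Christoffel--Darboux kernels, \emph{Trans. Moscow Math. Soc.} \textbf{73} (2012), 67--106.
\bibitem{Bo} W. G. C. Boyd, Asymptotic expansions for the coefficient functions that arise in turning-point problems, \emph{Proc. Roy. Soc. London Ser. A} \textbf{410} (1987), 35--60.
\bibitem{DZ} P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, \emph{Ann. of Math.} \textbf{137} (1993), 295--368.
\bibitem{Du} T. M. Dunster, Uniform asymptotic expansions for Charlier polynomials, \emph{J. Approx. Theory} \textbf{112} (2001), 93--133.
\bibitem{DGS} T. M. Dunster, A. Gil and J. Segura, Computation of asymptotic expansions of turning point problems via Cauchy's integral formula: Bessel functions, arXiv:1607.08269.
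\bibitem{Ge} J. S. Geronimo, WKB and turning point theory for second order difference equations: external fields and strong asymptotics for orthogonal polynomials, arXiv:0905.1684.
\bibitem{JW} X.-S. Jin and R. Wong, Uniform asymptotic expansions for Meixner polynomials, \emph{Constr. Approx.} \textbf{14} (1998), 113--150.
\bibitem{Ol} F. W. J. Olver, \emph{Asymptotics and Special Functions}, A K Peters, Wellesley, 1997.
\bibitem{DLMF} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.
\bibitem{WW08} X.-S. Wang and R. Wong, Uniform asymptotics of the Meixner polynomials, arXiv:0811.2624.
\bibitem{WW11} X.-S. Wang and R. Wong, Global asymptotics of the Meixner polynomials, \emph{Asymptot. Anal.} \textbf{75} (2011), 211--231.
\end{thebibliography}

\end{document}
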